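\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\der}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Res}{Res}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Solutions of KZ equations and the Teichm\"uller limit]
{Solutions of KZ equations modulo $p^s$\\ and the Teichm\"uller limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{KZ equations, $p^s$-hypergeometric solutions, $p$-adic limit,
Teichm\"uller representatives, Gauss norm}
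\subjclass[2020]{12H25 (11D79, 32G34, 33C70)}

\begin{abstract}
The KZ equations attached to hyperelliptic curves of genus $g$ have $g$
distinguished polynomial solutions modulo $p^s$. Varchenko proved that, in an
asymptotic zone, they tend as $s\to\infty$ to $g$ independent solutions over
$\Q_p$. We give a short proof of this theorem. A normalized polynomial solution
is a Laurent coefficient of $y^{p^s}r/y$, where $y$ and $r$ do not depend on $s$,
and $y^{p^s}$ tends to a Teichm\"uller constant on a $p$-adic circle. The proof
also shows that the $s$-th term agrees with the limit modulo $p^s$.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

\noindent{\bf 1.1.}
The Knizhnik--Zamolodchikov equations \cite{KZ} are solved over the complex
numbers by hypergeometric integrals \cite{SV1}. Schechtman and Varchenko
\cite{SV2} obtained solutions modulo a prime $p$ by replacing the integrand with a
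polynomial and the integral with one of its coefficients.

In \cite{V} Varchenko carried out this construction modulo $p^s$ for the
equations whose complex solutions are periods of hyperelliptic curves of genus $g$.
His main result, \cite[Lemma 9.5 and Theorem 10.7]{V}, concerns suitably normalized
polynomial solutions $J^{l,s}$, $l=1,\dots,g$. It says that they converge uniformly
on a product of $p$-adic discs to $\om(\beta)J^l$, where $\om(\beta)$ is a root of
unity and the series $J^l$ are the normalizations of $g$ linearly independent
solutions over $\Q_p$.

We give a short self-contained proof of this result, see Lemma \ref{lem sol} and
Theorem \ref{thm main}. The convergence is obtained on the same domain and in the
sharper form
\[
J^{l,s}\equiv\om(\beta)\,J^l \pmod{p^s},\qquad s\geq1 .
\]

\medskip
\noindent{\bf 1.2.}
The argument can be seen in the example of the Legendre family. Let $z\in p\Z_p$
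and $y=(1+w)^{1/2}(1+z/w)^{1/2}$. The sums
\[
\sum_{k\geq0}\binom{(p^s-1)/2}{k}^2z^k
\qquad\text{and}\qquad
\sum_{k\geq0}\binom{-1/2}{k}^2z^k
\]
are the constant terms in $w$ of $y^{p^s}/y$ and $1/y$. On a circle
$|z|_p<|w|_p<1$ the distance from $y$ to $1$ is less than $1$. Hence
$y^{p^s}\to1$, and the first sum tends to the second. For the KZ equations $y$ has
more factors, and $y^{p^s}$ tends to $\om(\beta)$.

\medskip
\noindent{\bf 1.3.}
The proof in \cite{V} computes the Taylor coefficients of the polynomial solutions
and of certain complex integrals (Theorems 9.3 and 9.4 there), estimates differences
of binomial coefficients (Lemma 10.3), and compares the two multiple sums term by
term (Propositions 10.4 and 10.6). A scalar prefactor is handled separately, by the
Teichm\"uller limit $t^{p^s}\to\om(t)$ (Lemmas 10.1 and 10.2). Our observation is
that this last step, applied to the whole integrand, makes the others unnecessary.

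Later, Varchenko and Zudilin \cite{VZ} and Varchenko and Vologodsky \cite{VV}
proved that the \emph{span} of the polynomial solutions has a limit over the locus
where the Hasse--Witt matrix is invertible. They use matrix Dwork congruences and
ordinary $F$-crystals, respectively. That global statement is different from the
one considered here, see \cite[Section 6.7.1]{VZ}. Smirnov and Varchenko
\cite[Section 4]{SmV} proved coefficientwise convergence for analogous
approximations of vertex functions.

The ingredients of our proof are known. The circle is a $p$-adic version of the
contour in \cite[Section 9.5]{V}. The relation between $1/y$ and $y^{p^s-1}$
underlies the Cartier map, see \cite[Section 2.2]{VV}, and polynomial integrands
are written as $(1-p^s)$-th powers in \cite{SmV}. Beukers and Vlasenko
\cite[Sections 2 and 4]{BV} treat periods as constant terms of Laurent series, and
obtain periods modulo $p^s$ by inserting a $p^s$-th power. Lemma \ref{lem T} is a
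form of the standard inequality for $p$-th powers, see \cite{Ro}.

\medskip
\noindent{\bf 1.4.}
Sections \ref{sec KZ} and \ref{sec mod} introduce the equations and their
polynomial solutions. In Section \ref{sec var} we write these solutions, and the
series $J^l$, as Laurent coefficients. Section \ref{sec conv} contains the proof of
convergence. In \cite{V} the theorem is interpreted as a limit of modules
$\mc M_{p^s}$. For completeness, Appendix \ref{app} shows that the polynomials
considered here generate these modules.

\section{KZ equations}
\label{sec KZ}

Throughout, $g\geq1$, $n=2g+1$, and $p>n$ is a prime. The KZ equations for a vector
$I=(I_1,\dots,I_n)$ depending on $z=(z_1,\dots,z_n)$ are
\[
\frac{\der I}{\der z_i}=\frac12\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j}\,I,
\quad i=1,\dots,n,\qquad I_1+\dots+I_n=0,
\]
where $\Omega_{ij}+1$ is the matrix exchanging the $i$-th and $j$-th coordinates.
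Equivalently,
\begin{equation}
\label{KZ}
(z_i-z_j)\frac{\der I_j}{\der z_i}=\frac12\,(I_i-I_j),\quad i\ne j,
\qquad I_1+\dots+I_n=0,
\end{equation}
since the equation for $\der I_i/\der z_i$ is recovered by differentiating the last
relation. Put
\[
t_i=z_i-z_n,\qquad f=\prod_{i=1}^n(v-t_i).
\]
We need two classical identities, cf. \cite[Section 3]{V}.

\begin{lem}
\label{lem id}
Let $\Phi$ have the same logarithmic derivatives in $v,z_1,\dots,z_n$ as $f^\mu$,
and let $F_j=\Phi/(v-t_j)$. Then
\[
(z_i-z_j)\Big(\frac{\der}{\der z_i}-\delta_{in}\frac{\der}{\der v}\Big)F_j
=-\mu\,(F_i-F_j),\quad i\neq j,
\qquad
\mu\sum_{j=1}^nF_j=\frac{\der\Phi}{\der v}\,.
\]
\end{lem}

\begin{proof}
The derivation in parentheses sends $v-t_k$ to $-\delta_{ik}$, hence $F_j$ to
$-\mu F_j/(v-t_i)$. Also $F_i-F_j=(z_i-z_j)F_j/(v-t_i)$. This gives the first
identity. The second is the Leibniz rule.
\end{proof}

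\section{Solutions modulo \texorpdfstring{$p^s$}{ps}}
\label{sec mod}

We write $[v^k]F$ for the coefficient of $v^k$ in $F$. For $s\geq1$ and
$l=1,\dots,g$, put
\begin{equation}
\label{Ils}
M=\frac{p^s-1}2,\qquad
P_s=\Big(\frac{f^M}{v-t_1},\dots,\frac{f^M}{v-t_n}\Big),\qquad
I^{l,s}=[v^{lp^s-1}]\,P_s\ \in\ \Z[z]^n .
\end{equation}
Modulo $p^s$ we have $M\equiv-1/2$, and the operation $[v^{lp^s-1}]$ annihilates
$v$-derivatives. By Lemma \ref{lem id} with $\Phi=f^M$, the vectors $I^{l,s}$ satisfy
\eqref{KZ} modulo $p^s$. They are the \emph{$p^s$-hypergeometric solutions} denoted
by $\tilde I^{[lp^s-1]}_{p^s}$ in \cite[Section 9.1]{V}.

\section{Change of variables}
\label{sec var}

\subsection{Coordinates}
The asymptotic zone of \cite{V} has coordinates $u_1,\dots,u_n$, where
$t_i=u_1\cdots u_i$ for $i<n$ and $u_n=z_1+\dots+z_n$. Nothing below depends on
$u_n$. Fix $l\in\{1,\dots,g\}$ and put $m=n-2l$. Following \cite[Section 10.4]{V}, let
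\[
x_1=t_1\cdots t_m,\qquad
x_i=\frac{t_m}{t_{i-1}}\quad(2\leq i\leq m),\qquad
x_i=\frac{t_i}{t_m}\quad(m<i<n).
\]
Notice that $x_2,\dots,x_{n-1}$ are nonconstant monomials in $u_2,\dots,u_{n-1}$.

Set $v=-t_mw$ and
\begin{equation}
\label{xi}
(\xi_1,\dots,\xi_n)=
\Big(x_2w,\,\dots,\,x_mw,\ w,\ \frac{x_{m+1}}w,\,\dots,\,\frac{x_{n-1}}w,\ 0\Big).
\end{equation}
Then $v-t_i$ equals $-t_i(1+\xi_i)$ for $i\leq m$ and $v(1+\xi_i)$ for $i>m$. Hence
\begin{equation}
\label{fact}
f=-x_1v^{2l}\,h,\qquad \frac{v}{v-t_j}=r_j,
\end{equation}
where
\[
h=\prod_{i=1}^{n}(1+\xi_i),\qquad
r=\Big(\frac{\xi_1}{1+\xi_1},\dots,\frac{\xi_m}{1+\xi_m},\,
\frac1{1+\xi_{m+1}},\dots,\frac1{1+\xi_n}\Big).
\]
We regard $h^{\pm1/2}$ and $r_j$ as power series in $\xi_1,\dots,\xi_{n-1}$. Their
coefficients lie in $\Z_p$, because $\binom{\pm1/2}{a}\in\Z_p$. By \eqref{xi}, the
operation $[w^l]$ takes such series to $\Z_p[[x_2,\dots,x_{n-1}]]$.

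\subsection{Polynomial solutions}
The normalized solutions of \cite[Section 10.4]{V} are
\[
J^{l,s}=(-1)^{M+l}\,t_m^l\,I^{l,s}.
\]

\begin{lem}
\label{lem J}
We have $J^{l,s}=[w^l]\,(x_1h)^M r$. In particular, $J^{l,s}$ is a vector of
polynomials in $x=(x_1,\dots,x_{n-1})$.
\end{lem}

\begin{proof}
By \eqref{fact} and the equality $lp^s-2lM=l$,
\[
I^{l,s}=[v^{lp^s}]\,f^Mr=(-x_1)^M\,[v^l]\,h^Mr=(-x_1)^M(-t_m)^{-l}\,[w^l]\,h^Mr.
\qedhere
\]
\end{proof}

\subsection{Formal solutions over \texorpdfstring{$\Q_p$}{Qp}}
Replacing $M$ by $-1/2$, we define
\begin{equation}
\label{Jl}
Q^l=[w^l]\,h^{-1/2}r,\qquad J^l=x_1^{-1/2}Q^l,\qquad I^l=t_m^{-l}J^l .
\end{equation}

\begin{lem}
\label{lem sol}
The formal series $I^1,\dots,I^g$ satisfy system \eqref{KZ} and are linearly
independent over $\Q_p$.
\end{lem}

\begin{proof}
Let $\Phi=(-v)^{-l}x_1^{-1/2}h^{-1/2}$ and $F_j=\Phi r_j/v$. Each of these is a
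monomial in $v,t_1,\dots,t_{n-1}$ times a power series in the $\xi_i$, and is
differentiated term by term. By \eqref{fact} we have $\Phi^2f=-1$, so Lemma
\ref{lem id} applies with $\mu=-1/2$. The operation $[v^{-1}]$ annihilates
$v$-derivatives and commutes with $\der/\der z_i$. It sends $F_j$ to
$[v^0]\,\Phi r_j=I^l_j$. This proves \eqref{KZ}.

Each $Q^l$ is a power series in $u_2,\dots,u_{n-1}$. Setting
$x_2=\dots=x_{n-1}=0$, we find its constant term,
\[
[w^l]\ (1+w)^{-1/2}\Big(0,\dots,0,\frac w{1+w},1,\dots,1\Big).
\]
The first nonzero coordinate of this vector is $\binom{-3/2}{l-1}$, in position
$n-2l$. These positions are distinct, so the matrix $(Q^1,\dots,Q^g)$ has a nonzero
$g\times g$ minor. The same minor of $(I^1,\dots,I^g)$ differs from it by a monomial
factor.
\end{proof}

\begin{rem}
The binomial theorem turns \eqref{Jl} into
\[
Q^l_j=e_j\sum_a\ \prod_{i=1}^{n-1}\binom{-\frac12-\delta_{ij}}{a_i}\,
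\prod_{i=2}^{m}x_i^{a_{i-1}}\prod_{i=m+1}^{n-1}x_i^{a_i}.
\]
Here $e_j=x_{j+1}$ for $j<m$ and $e_j=1$ otherwise. The index $a$ runs through the
vectors in $\Z_{\geq0}^{n-1}$ for which $\sum_{i\leq m}a_i-\sum_{i>m}a_i$ equals
$l-1$ if $j\leq m$, and $l$ if $j>m$. Thus $Q^l$, $J^l$, $I^l$ are exactly the series
$Q^l$, $J^l$, $\hat I^{(\gamma_l)}$ of \cite[Section 10.4]{V}. We make no other use of
this expansion.
\end{rem}

\section{\texorpdfstring{$p$}{p}-Adic convergence}
\label{sec conv}

\subsection{Teichm\"uller limit on a circle}
For $\beta\in\F_p$ let $D_{\beta,1}\subset\Z_p$ be the residue class of $\beta$,
and let $\om(\beta)\in D_{\beta,1}$ be its Teichm\"uller representative,
$\om(\beta)^p=\om(\beta)$.

Put $\rho=p^{-1/(p-1)}$. Let $A$ be the ring of Laurent series
$F=\sum_{k\in\Z}c_kw^k$ over $\Q_p$ such that $|c_k|_p\,\rho^k\to0$ as
$|k|\to\infty$. It is complete for the Gauss norm $\|F\|=\max_k|c_k|_p\,\rho^k$,
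which is ultrametric and satisfies
\[
\|FG\|\leq\|F\|\,\|G\|,\qquad \big|[w^l]F\big|_p\leq\rho^{-l}\,\|F\| .
\]

\begin{lem}
\label{lem T}
Let $\beta\in\F_p^\times$ and $y\in A$. If $\|y-\om(\beta)\|\leq\rho$, then
$\|y^{p^s}-\om(\beta)\|\leq\rho\,p^{-s}$.
\end{lem}

\begin{proof}
Dividing $y$ by $\om(\beta)$, we may assume that $\beta=1$. If $\|\eps\|\leq\rho$, then
every term of $(1+\eps)^p-1=\sum_{k=1}^p\binom pk\eps^k$ has norm at most
$\|\eps\|/p$. Indeed, $p$ divides $\binom pk$ for $0<k<p$, and $\rho^{p-1}=1/p$.
Apply this $s$ times, starting with $\eps=y-1$.
\end{proof}

\subsection{The limit}
Let $\beta\in\F_p^\times$ and $\alpha=\beta^2$. For $x_1\in D_{\alpha,1}$ denote by
$x_1^{1/2}$ the square root lying in $D_{\beta,1}$. The series $Q^l$ has coefficients
in $\Z_p$, so it converges uniformly on $D_{0,1}^{n-2}$. Thus $J^l$ is a
$\Z_p^n$-valued function on $D_{\alpha,1}\times D_{0,1}^{n-2}$.

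\begin{thm}
\label{thm main}
For $l=1,\dots,g$, $s\geq1$, and $x\in D_{\alpha,1}\times D_{0,1}^{n-2}$, we have
\[
J^{l,s}(x)\equiv\om(\beta)\,J^l(x)\pmod{p^s}.
\]
In particular, $J^{l,s}\to\om(\beta)J^l$ uniformly on
$D_{\alpha,1}\times D_{0,1}^{n-2}$ as $s\to\infty$.
\end{thm}

\begin{proof}
Fix $x$. Formula \eqref{xi} defines elements $\xi_i\in A$. Their norms are at most
$\rho$, since $\|w\|=\rho$ and $\|p/w\|=\rho^{p-2}\leq\rho$. Hence every power series
in the $\xi_i$ over $\Z_p$ converges in $A$ to an element of norm at most $1$, and
$[w^l]$ may be applied to it term by term. In particular, $y=x_1^{1/2}h^{1/2}$ is a
unit of $A$ with
\[
\|y-\om(\beta)\|\leq\rho,\qquad \|r_j/y\|\leq1 .
\]
By Lemma \ref{lem J} and formula \eqref{Jl},
\begin{equation}
\label{key}
J^{l,s}(x)-\om(\beta)J^l(x)\,=\,[w^l]\ \big(y^{p^s}-\om(\beta)\big)\,\frac ry\,.
\end{equation}
By Lemma \ref{lem T}, each coordinate of \eqref{key} has absolute value at most
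$\rho^{1-l}p^{-s}$. This is less than $p^{1-s}$, since $l<p$. The coordinates belong
to $\Q_p$, and therefore to $p^s\Z_p$.
\end{proof}

\begin{rem}
The modulus $p^s$ cannot be improved in general. For $l=1$, $\beta=1$, and
$x=(1,0,\dots,0)$, the last coordinate of \eqref{key} is $M+1/2=p^s/2$. The assumption
$p>n$ was needed only to ensure that $p$ is odd and $l<p$. The bound $\rho^{1-l}p^{-s}$,
and with it the uniform convergence, holds for every odd prime.
\end{rem}

\appendix

\section{Modules of solutions}
\label{app}

Nothing in this appendix is used above. We reprove \cite[Theorem 9.1]{V}, which allows
one to read Theorem \ref{thm main} as a statement about the modules $\mc M_{p^s}$.

A polynomial or series with integer coefficients is a \emph{quasi-constant modulo
$p^k$} if $p^k$ divides all its first partial derivatives. Put $X=v+z_n$, so that
$f=\prod_i(X-z_i)$. The module $\mc M_{p^s}$ consists of the reductions modulo $p^s$ of
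the vectors
\begin{equation}
\label{gen}
\sum_{k=1}^s\sum_{l=1}^g c_{k,l}\;p^{s-k}\,[X^{lp^k-1}]\,P_k ,
\end{equation}
where $c_{k,l}\in\Z[z]$ is a quasi-constant modulo $p^k$. It is filtered by the
submodules $p^{s-k}\mc M_{p^k}$. We show that $[X^{lp^k-1}]P_k$ may be replaced here by
$I^{l,k}=[v^{lp^k-1}]P_k$.

Let $L=\Z[z]((1/X))$ and $\Res=[X^{-1}]$. Let $L_k\subset L$ be the ring of
quasi-constants modulo $p^k$ in the variables $X,z_1,\dots,z_n$. The functionals
$\Res(q\,\cdot\,)$, $q\in L_s$, are analogs of the period maps modulo $p^s$ in
\cite[Section 4]{BV}.

\begin{prop}
The module $\mc M_{p^s}$ is the reduction of $\{\Res(qP_s)\mid q\in L_s\}$ modulo
$p^s$. The module and its filtration do not change if $X$ is replaced by $v$ in
\eqref{gen}.
\end{prop}

\begin{proof}
The monic polynomial $f$ is a unit of $L$. For $1\leq k\leq s$ we have
$P_s=f^{(p^s-p^k)/2}P_k$, and the factor $f^{(p^s-p^k)/2}$ is a unit of $L_k$. Hence
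$L_kP_s=L_kP_k$. A summand of \eqref{gen} is the residue of
\[
c_{k,l}\,p^{s-k}X^{-lp^k}P_k\ \in\ p^{s-k}L_kP_s\ \subset\ L_sP_s ,
\]
which gives one inclusion.

We prove the other by induction on $s$. Given $q\in L_s$, let $q_0$ be the sum of those
terms of $q$ in which all exponents are divisible by $p^s$. The remaining terms have
coefficients divisible by $p$, so $q=q_0+pq_1$ with $q_1\in L_{s-1}$. Since
$\deg_XP_s<(g+1)p^s-1$, the vector $\Res(q_0P_s)$ has the form \eqref{gen}. The
reduction of $p\Res(q_1P_s)$ is zero if $s=1$. If $s>1$, then
$q_1P_s\in L_{s-1}P_{s-1}$, and this reduction lies in
$p\mc M_{p^{s-1}}\subset\mc M_{p^s}$ by induction.

The same proof works with $v$ in place of $X$. The substitution $X=v+z_n$ identifies
$L$ with $\Z[z]((1/v))$. It preserves $L_s$ by the chain rule, and it preserves $\Res$
because $[v^{-1}](v+z_n)^a=\delta_{a,-1}$ for $a\in\Z$. So the two modules coincide for
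every $s$, and then so do their filtrations.
\end{proof}

\end{document}
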